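# Defect production for general quench paths through a multicritical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density of defects $n$ left by a slow quench, on a time scale $\tau$, of a two-band free-fermion system with real mode Hamiltonians. The dimension is arbitrary and the quench may follow any piecewise polynomial path. Let $\omega_k$ be the largest angle through which the ground state of mode $k$ turns while one unit of dynamical phase accumulates. We prove that $n$ is bounded above and below by constant multiples of $\int d^dk\,\omega_k^2$, and that this integral scales as $\tau^{-\kappa}(\ln\tau)^m$ with rational $\kappa$. The lower bound requires $\kappa<2$ and that no mode be gapless at two separated times. Without the second condition it holds on average over $\tau$. The law $n\sim\tau^{-d/(2z_2)}$ is a special case. For the $XY$ chain we evaluate $\kappa$ for all rational power-law paths through the multicritical point and decide between two published values.

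## I. INTRODUCTION

A quantum system driven through a gapless point at a rate $1/\tau$ is left with a finite density of defects. For an ordinary critical point in $d$ dimensions, the Kibble-Zurek argument gives $n\sim\tau^{-d\nu/(z\nu+1)}$ [1,2]. A well-known exception occurs in the $XY$ chain [3],

$$H=-\frac12\sum_j\left(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\right),\tag{1}$$

where we set $J_x+J_y=1$ and $\gamma=J_x-J_y$. A linear quench through the multicritical point $h=1$, $\gamma=0$ gives $n\sim\tau^{-1/6}$ [4]. Divakaran, Mukherjee, Dutta and Sen [5] explained this by the law $n\sim\tau^{-d/(2z_2)}$. It applies to a Landau-Zener matrix with a linearly swept diagonal term and a static off-diagonal term of order $|k|^{z_2}$.

Later work showed that the exponent depends on the path. Mondal, Sengupta and Sen [6] treated power-law sweeps of the diagonal term. Deng, Ortiz and Viola [7] identified $z_2$ with the exponent of the minimum gap. They also found a path with $n\sim\tau^{-3/4}$, on which no mode is strongly excited, and added a further exponent to describe it. Mukherjee and Dutta [8] obtained continuously varying exponents for curved paths. Recently Jafari and Akbari [9] stressed that defect production and equilibrium criticality need not go together.

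These formulas are tied to particular power-law forms. Beyond the solvable linear ramps they rest on linearization, scaling assumptions or first-order perturbation theory, and they do not always agree. For the quadratic ramp $h-1=\gamma=(t/\tau)^2\,{\rm sgn}\,t$, Ref. [7] gives the exponent $2/9$ while Ref. [8] gives $1/5$. Rigorous asymptotics are available for a single two-level system with several tangential crossings and a constant coupling [10]. In a multicritical quench, however, the number, shape and separation of the crossings all change with $k$.

Here we prove one scaling law for all such paths, with no assumption of a Landau-Zener form or of a single scale. The quantity that appears is a mode-by-mode form of the adiabatic-impulse picture [11], which has been used and tested on particular models [12]. The main difficulty is the lower bound, since an excitation could be undone later in the same passage or by interference between passages.

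Section II states and proves the law and applies it to two classes of models. Section III lists what remains open.

## II. GENERAL SCALING

### A. Model and scaling law

We consider

$$H=\sum_k\psi^\dagger(k)\left[{\rm Re}\,F_k(s)\,\sigma^z+{\rm Im}\,F_k(s)\,\sigma^x\right]\psi(k),\qquad s=t/\tau\in[s_i,s_f],\tag{2}$$

with $k$ in a compact box in $\mathbb R^d$, and write $F=Ee^{i\theta}$ with $E=|F|$. Each mode starts in its ground state and ends excited with probability $p_k(\tau)$. The defect density is $n=\int p_k\,d^dk/(2\pi)^d$.

Equation (2) covers every path of the chain (1). It also covers any two-band model $[\mathbf d_0(k)+g(s)\mathbf d_1(k)]\cdot\boldsymbol\sigma$ with one control parameter, after a $k$-dependent rotation.

Below, "subanalytic" means globally subanalytic [13]. This class contains the analytic functions on compact boxes. It is closed under algebraic operations, moduli, rational powers and suprema. We assume the following.

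**(A)** The interval $[s_i,s_f]$ consists of finitely many closed pieces. On each piece $F_k(s)$ is a polynomial in $s$ of bounded degree, its coefficients are bounded subanalytic functions of $k$, and $E$ is continuous in $(k,s)$.

**(B)** For almost every $k$, $F_k$ has no zero in the interior of a piece, and $\theta_k$ extends continuously to $[s_i,s_f]$. For a set of $k$ of positive measure, $\theta_k$ is not constant.

For the strongest statement we add one more condition.

**(C)** For every $k$, the set of times at which $E_k$ vanishes is empty, a point or an interval.

At a junction of two pieces, a zero of either piece counts in (C). The condition allows multicritical points, gapless surfaces in $k$, and quenches along gapless lines. It also allows a mode to pass through many avoided crossings.

Define

$$\omega_k(\epsilon)=\sup\Big\{|\theta_k(s)-\theta_k(s')|:\ \Big|\int_s^{s'}E_k\Big|\le\epsilon\Big\},\qquad W(\tau)=\int d^dk\;\omega_k(1/\tau)^2.\tag{3}$$

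Computing $W$ requires only the instantaneous gaps and ground states. A change of time variable multiplies $F$ by the Jacobian and alters neither $n$ nor $W$. Ramps containing rational powers of $|s|$ are therefore included, through $|s|=|\tilde s|^N$, with (A)–(C) checked in the variable $\tilde s$.

We write $f\asymp g$ if $f/g$ lies between two positive constants. Constants $c,C$ never depend on $k$, $\tau$ or $\epsilon$.

**Theorem.** *Assume (A) and (B). The following hold for all large $\tau$.*

*(i) $W\asymp\tau^{-\kappa}(\ln\tau)^m$, with a rational $\kappa\in(0,2]$ and an integer $m\ge0$, and $n\le CW$.*

*(ii) If $\kappa<2$ and (C) holds, then*

$$n(\tau)\asymp W(\tau)\asymp\tau^{-\kappa}(\ln\tau)^m.\tag{4}$$

*(iii) If $\kappa<2$, then even without (C) there is a constant $D$ such that $\int_{-D}^{D}n(e^\delta\tau)\,d\delta\asymp W(\tau)$.*

### B. Upper bound

As is usual in adiabatic theory [14], we take $x=\int_{s_i}^sE$ as the time variable. We extend $\theta$ by constants to the whole $x$ axis and put $q=\frac12\,d\theta/dx$. Then $\omega_k$ is the modulus of continuity of $\theta(x)$. After the dynamical phases are removed, the amplitudes $A$ and $B$ of the instantaneous ground and excited states obey

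$$\frac{dB}{dx}=q\,e^{2i\tau x}A,\qquad \frac{dA}{dx}=-q\,e^{-2i\tau x}B.\tag{5}$$

Here $(A,B)=(1,0)$ at $x=-\infty$, and $p_k=|B(+\infty)|^2$.

On each piece, $\partial_s\theta=\sum_j{\rm Im}\,(s-z_j)^{-1}$, where the $z_j$ are the roots of $F_k$. Hence $\int|q|\,dx\le V$, with $V$ independent of $k$.

Moreover $q={\rm Im}(\bar F\partial_sF)/(2|F|^3)$, so $q^2$ is a rational function of $s$ of bounded degree. We can therefore choose a fixed number of *nodes* $s_1(k)\le s_2(k)\le\cdots$, subanalytic in $k$ and including the ends of all pieces, such that $q$ is monotone and of one sign between consecutive nodes. We call these intervals *arcs* and denote their $x$-lengths by $\ell_j$.

**Lemma 1.** *Let $J$ be an interval of the $x$ axis. Let $\omega_J$ be the largest change of $\theta$ over a subinterval of $J$ of length at most $1/\tau$. If $(A,B)=(1,0)$ at the left end of $J$, then at the right end*

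$$|B|+|A-1|\le C\omega_J,\qquad \Big|B-\int_Jq\,e^{2i\tau x}dx\Big|\le C\omega_J^2.$$

*Proof.* Let $I(x)$ be the integral of $qe^{2i\tau x}$ from the left end to $x$. Within one arc, the integrals of $q\cos2\tau x$ between successive zeros of the cosine alternate in sign and are monotone in size. Each is at most $\omega_J$, and the same holds for the sine. Thus $|I|\le C\omega_J$.

Integration by parts gives $B=IA-\int I\,dA$. Since $|A|,|B|\le1$, we get $|B|\le C(1+V)\omega_J$ throughout $J$. Then $\int|dA|\le V\sup|B|\le C\omega_J$. Substituting this back gives $|B-I|\le C\omega_J^2$. ∎

Taking $J=\mathbb R$ gives $p_k\le C\omega_k(1/\tau)^2$, and so $n\le CW$.

### C. The power law and the modes that dominate it

Let $\hat\omega_k(\epsilon)$ be the largest change of $\theta$ over time intervals $I$ that lie in one piece and satisfy $|I|\max_IE\le\epsilon$. For polynomials of bounded degree, $|I|\max_IE\asymp\int_IE$. Splitting an interval into a bounded number of parts then gives $\hat\omega\le\omega\le C\hat\omega$.

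Changes of $\theta$ within a piece are sums of arctangents involving the roots $z_j$. So $\hat\omega$ is a bounded subanalytic function of $(k,\epsilon)$.

We now use a theorem of Comte, Lion and Rolin [15]. The integral over $k$ of such a function is a finite sum of products of subanalytic functions of $\epsilon$ and logarithms of positive subanalytic functions of $\epsilon$. A subanalytic function of one variable has a convergent Puiseux expansion at $0$. Therefore

$$w(\epsilon)\equiv\int d^dk\,\hat\omega_k(\epsilon)^2\simeq{\rm const}\times\epsilon^\kappa|\ln\epsilon|^m\qquad(\epsilon\to0),\tag{6}$$

with rational $\kappa$ and an integer $m\geq0$. By (B) and dominated convergence $w\to0$, so $\kappa>0$. Subadditivity gives $\omega_k(\epsilon)\ge\epsilon\,\omega_k(1)/2$, so $\kappa\le2$. This proves (i).

From now on let $\kappa<2$. Fix rationals $0<\eta_-<\kappa/2<\eta_+<1$, and put $\chi(r)=\max(r^{\eta_-},r^{\eta_+})$. Writing $\hat\omega$ for $\hat\omega_k(\epsilon)$, define

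$$K(k,\epsilon)=\max\Big\{\frac{\epsilon^{\eta_+}}{\hat\omega},\ \sup_{r>0}\frac{\hat\omega_k(r\epsilon)}{\chi(r)\,\hat\omega}\Big\}\in[1,\infty].$$

**Lemma 2.** *There is a $K_0$ such that, for all small $\epsilon$, the modes with $K\le K_0$ contribute at least half of $w(\epsilon)$.*

*Proof.* Modes with $\hat\omega<\epsilon^{\eta_+}$ contribute $o(w)$. Any other mode with $K>K_0$ satisfies $\hat\omega_k(2^j\epsilon)>K_0\chi(2^j)\hat\omega/2$ for some integer $j$. These modes contribute at most

$$\frac4{K_0^2}\sum_{j\in\mathbb Z}\frac{w(2^j\epsilon)}{\chi(2^j)^2}.$$

By (6) and the boundedness of $w$, we have $w(r\epsilon)\le C_\eta\max(r^{\kappa-\eta},r^{\kappa+\eta})\,w(\epsilon)$ for any $\eta>0$. For small $\eta$ the sum is therefore at most $Cw(\epsilon)$. Now take $K_0$ large. ∎

We call $(k,\epsilon)$ *regular* if $K\le K_0$. Whenever $K$ is bounded,

$$|\theta(x)-\theta(x')|\le C\hat\omega\,\chi(|x-x'|/\epsilon).\tag{7}$$

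Since $|q|$ is monotone on each arc, (7) implies, for $R\ge1$,

$$|q|\le CR^{\eta_+-1}\,\hat\omega/\epsilon\quad\text{at distance at least }R\epsilon\text{ from all nodes.}\tag{8}$$

### D. The quench on the scale $\epsilon$

We next take limits of the quench near its nodes, in the manner of concentration-compactness arguments [16]. These limits are controlled by a finite list of bounded subanalytic functions. They are defined on the set $\mathcal U$ of pairs $(k,\epsilon)$ for which $k$ is as in (B), $0<\epsilon<1$ and $\hat\omega>0$.

The list contains $\epsilon$, $\hat\omega$ and $1/K$. For each arc it also contains the following functions, which are set to zero if the arc is empty.

1. Write $(s_{j+1}-s_j)F\big(s_j+(s_{j+1}-s_j)v\big)=\rho_jP_j(v)$, where $\rho_j>0$ and the coefficient vector of $P_j$ has unit norm. List $\rho_j$ and the real and imaginary parts of the coefficients of $P_j$. Note that $\ell_j=\rho_j\int_0^1|P_j|\,dv$.

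2. At each end $s_*$ of the arc, take the longest adjacent subinterval of the arc whose length $\zeta$ satisfies $\zeta\max E\le\epsilon$. Put
$$G(v)=\frac\zeta\epsilon\,e^{-i\theta(s_*)}F(s_*\pm\zeta v),\qquad 0\le v\le v_{\max}=\frac{s_{j+1}-s_j}{\zeta},$$
with the sign pointing into the arc. List $1/v_{\max}$ and the coefficients of ${\rm Re}\,G$ and ${\rm Im}\,G/\hat\omega$. These are bounded, because $|G|\le1$ and $|{\rm Im}\,G|\le\hat\omega$ on $[0,1]$.

Call a sequence in $\mathcal U$ *convergent* if $\epsilon\to0$, $K$ stays bounded and all listed functions converge.

Along such a sequence, $\ell_j/\epsilon=\int_0^{v_{\max}}|G|\,dv$ converges in $[0,\infty]$. Indeed, either $G$ has a nonzero limit, or eventually $v_{\max}=1$ and $\ell_j/\epsilon\to0$. We group the nodes into *clusters*, within which the $x$-distances are $O(\epsilon)$. Let $x_\nu$ be the position of the first node of cluster $\nu$.

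**Lemma 3.** *Along a convergent sequence the limits*

$$\Theta_\nu(y)=\lim\frac{\theta(x_\nu+\epsilon y)-\theta(x_\nu)}{\hat\omega}$$

*exist locally uniformly. They depend only on the limits of the listed functions, and at least one of them is not constant.*

*Proof.* By (7) the functions are equicontinuous, and arcs with $\ell_j/\epsilon\to0$ can be ignored. On any other arc, the rescaled distance from the end $s_*$ is $\int_0^v|G|$. With $\theta_*=\theta(s_*)$,

$$\cos(\theta-\theta_*)=\frac{{\rm Re}\,G}{|G|},\qquad \frac{\sin(\theta-\theta_*)}{\hat\omega}=\frac{{\rm Im}\,G/\hat\omega}{|G|}.$$

These relations and continuity fix every limit point uniquely, whether or not $\hat\omega\to0$.

By the definition of $\hat\omega$, the angle changes by at least $\hat\omega/2$ on some $x$-interval of length at most $\epsilon$. By (8), this interval lies within $O(\epsilon)$ of a node. So some $\Theta_\nu$ is not constant. ∎

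Call a cluster *active* if $\Theta_\nu$ is not constant. We number only the active clusters, $\nu=1,2,\dots$, from left to right.

**Lemma 4.** *Along a convergent sequence with $\tau\epsilon\to\lambda\in(0,\infty)$,*

$$\frac{e^{-2i\tau x_1}B(+\infty)}{\hat\omega}=f_0(\lambda)+\sum_lf_l(\lambda)\,e^{2i\tau\Psi_l}+o(1).\tag{9}$$

*The sum is finite, and each $\Psi_l$ is a nonempty sum of distances $x_{\nu+1}-x_\nu$. The functions $f_0,f_l$ are continuous and depend only on the limits of the listed functions. The function $f_0$ is not identically zero.*

*Proof.* There are two cases.

*Weak excitation: $\hat\omega\to0$.* By Lemma 1, $B$ equals $\int qe^{2i\tau x}dx$ up to $O(\hat\omega^2)$. By Lemma 1 and (8), the parts of this integral farther than $R\epsilon$ from the nodes are $O(R^{\eta_+-1}\hat\omega)$. Near the nodes we integrate by parts and use Lemma 3. Letting $R\to\infty$ gives (9), with $\Psi=x_\nu-x_1$ for $\nu>1$ and

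$$f_0(\lambda)=\frac12\lim_{R\to\infty}\int_{-R}^Re^{2i\lambda y}\,d\Theta_1(y).$$

The limit is locally uniform in $\lambda\ne0$.

Suppose that $f_0=0$ for all $\lambda>0$. As $\Theta_1$ is real, the same holds for $\lambda<0$. The Fourier transform of $d\Theta_1$ is then supported at the origin, so $\Theta_1$ is a polynomial. By (7) it grows sublinearly, so it is constant. This contradicts the choice of the cluster.

*Strong excitation: $\hat\omega\to\omega_\infty>0$.* Each $q_\nu=\omega_\infty\Theta_\nu'/2$ is integrable. Let $A_\nu(\lambda)$ and $B_\nu(\lambda)$ be the final amplitudes of (5), with $(q,x,\tau)$ replaced by $(q_\nu,y,\lambda)$.

In the original basis, the propagator over a bounded $y$-interval depends continuously on $\theta$ in the uniform norm. By Lemma 1 and (8), the stretches away from the nodes have transfer matrices $1+O(R^{\eta_+-1})$. Up to $o(1)$, the full transfer matrix acting on $(B,A)$ is therefore the time-ordered product of

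$$\begin{pmatrix}\bar A_\nu&B_\nu e^{2i\tau x_\nu}\\-\bar B_\nu e^{-2i\tau x_\nu}&A_\nu\end{pmatrix}.$$

The terms of its upper right entry oscillate with frequencies $x_{\nu_1}-x_{\nu_2}+\cdots+x_{\nu_{2r+1}}$, where $\nu_1<\cdots<\nu_{2r+1}$. Subtracting $x_1$ leaves $(x_{\nu_1}-x_1)+(x_{\nu_3}-x_{\nu_2})+\cdots$, which vanishes for exactly one term. This gives (9), with

$$f_0=\omega_\infty^{-1}B_1\prod_{\nu>1}\bar A_\nu.$$

Equation (5) is the Zakharov-Shabat system [17]. We recall the standard properties that follow from its Volterra equations for an integrable potential. The vector $M=(Be^{-2i\lambda y},A)$ satisfies

$$M_1'=-2i\lambda M_1+qM_2,\qquad M_2'=-qM_1.$$

The solution $M$ tending to $(0,1)$ at $y=-\infty$ is analytic in $\lambda$ in the lower half-plane. The solution $\tilde M$ tending to $(0,1)$ at $y=+\infty$ is analytic in the upper half-plane. Both are continuous up to the real axis and tend to $(0,1)$ as $|\lambda|\to\infty$.

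In particular, $A_\nu$ is bounded and analytic in the lower half-plane and tends to $1$ at infinity. It is thus nonzero for almost all real $\lambda$. It remains to show that $B_1$ does not vanish identically on $\lambda>0$.

Suppose that it does. Since $q_1$ is real, $B_1$ then vanishes for all real $\lambda$, and there $|A_1|=1$ and $M=A_1\tilde M$. So $A_1$ is a finite Blaschke product,

$$A_1=\prod_{j=1}^L\frac{\lambda-\bar\lambda_j}{\lambda-\lambda_j},\qquad{\rm Im}\,\lambda_j>0.$$

Put $\Pi=\prod_j(\lambda-\lambda_j)$. Then $Y=\Pi M$ extends to an entire function of $\lambda$. By Liouville's theorem, $Y_2$ is a monic polynomial of degree $L$ and $Y_1$ is a polynomial of lower degree.

Let $a(y)$ be the coefficient of $\lambda^{L-1}$ in $Y_1$, with $a=0$ if $L=0$. The coefficient of $\lambda^L$ in the equation for $Y_1$ gives $q_1=2ia$, and hence

$$Y_1'=-2i(\lambda Y_1-aY_2),\qquad Y_2'=-2ia\,Y_1.$$

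This is an autonomous polynomial system for the coefficients, so $q_1$ is real analytic on the whole line.

As $y\to-\infty$ we have $Y_2\to\Pi$. The first equation is linear in $Y_1$, and its matrix tends to $-2i$ times multiplication by $\lambda$ modulo $\Pi$. The limiting eigenvalues $-2i\lambda_j$ have positive real parts. So $q_1$ decays exponentially as $y\to-\infty$. (This is the familiar fact that reflectionless potentials are multisolitons.)

On the other hand, far to the left $q_1$ is either zero or given by a limiting polynomial $G$, through

$$|q_1|=\frac{|{\rm Im}(\bar GG')|}{2|G|^3},\qquad |y|=\int_0^v|G|+{\rm const}.$$

It therefore either vanishes there or is comparable to a power of $|y|$. Exponential decay leaves only the first possibility, and analyticity then gives $q_1\equiv0$. This contradicts the choice of the cluster. ∎

### E. Lower bound

The oscillating terms in (9) can cancel $f_0$ at individual values of $k$ and $\tau$. We remove them by averaging.

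*Proof of (iii).* We claim that there is a $D$ such that

$$\int_{-D}^Dp_k(e^\delta/\epsilon)\,d\delta\ge\hat\omega^2/D$$

for all regular pairs with $\epsilon<1/D$. If not, there is a convergent sequence of violations with $D\to\infty$.

Apply (9) with $\tau=e^\delta/\epsilon$. Its left side is bounded on bounded $\delta$-intervals, by Lemma 1 and (7). Since $\Psi_l/\epsilon\to\infty$, the Riemann-Lebesgue lemma shows that it converges weakly to $f_0(e^\delta)$ in $L^2$ of any such interval. The norm is weakly lower semicontinuous and $f_0\not\equiv0$, so this is a contradiction.

Integrating the claim over the regular modes and using Lemma 2 gives the lower bound in (iii). The upper bound follows from (i). ∎

For (ii), $\tau$ is fixed and the averaging must come from $k$. We need a motion in $(k,\epsilon)$ that changes the scale of the quench but preserves its shape.

This is supplied by the rectilinearization theorem, in the form given by Cluckers and Miller (Theorem 1.5 of Ref. [13]). Up to a null set, $\mathcal U$ is a finite disjoint union of images of analytic isomorphisms $\pi$, defined on open sets $Q=Q'\times(0,1)^e$. On $Q$, each listed function and the Jacobian of $\pi$ is either identically zero or of the form

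$$u_1^{r_1}\cdots u_e^{r_e}\,U.\tag{10}$$

Here $u_1,\dots,u_e$ are the coordinates of $(0,1)^e$, the $r_j$ are rational, and $U$, $1/U$ and $\partial U/\partial u_j$ are bounded. For the listed functions, which are bounded, $r_j\ge0$.

For $S\subset\{1,\dots,e\}$, let $T^S_\delta$ multiply the coordinates $u_j$ with $j\in S$ by $e^\delta$. Write $k(u)$ for the momentum component of $\pi(u)$.

**Lemma 5.** *Assume (C). There is a $D$ such that, whenever $\tau>D$, $(k,\epsilon)=\pi(u)$ is regular and $1\le\tau\epsilon\le2$,*

$$\sum_S\int_{-D}^Dd\delta\;p_{k(T^S_\delta u)}(\tau)\ \ge\ \hat\omega_k(\epsilon)^2/D.\tag{11}$$

*Points with $T^S_\delta u\notin Q$ are omitted from the integral.*

*Proof.* Otherwise there is a convergent sequence of violations in one chart, with $D\to\infty$. We may assume that $\tau\epsilon\to\lambda_0$ and that each $u_j$ converges. Choose $S=\{j:u_j\to0\}$. For bounded $\delta$, the point $T^S_\delta u$ eventually lies in $Q$.

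By (10), every listed function $f$ that is not identically zero satisfies

$$\partial_\delta\ln|f|\to\mu_f=\sum_{j\in S}r_j\ge0,$$

locally uniformly in $\delta$. Also, $\mu_f>0$ exactly when $f\to0$. This has three consequences.

1. Every listed function has a limit independent of $\delta$, and its $\delta$-derivative tends to zero. Thus (9) holds for each $\delta$ with the same $f_0$ and $f_l$.
2. Since $\epsilon\to0$, we have $\tau\epsilon(\delta)\to\lambda_0e^{\mu\delta}$ with $\mu>0$.
3. Since $\ell_j=\rho_j\int_0^1|P_j|$ and $\partial_\delta P_j\to0$, the derivative $\partial_\delta\ln\ell_j$ tends to a constant $\mu_j$. This constant is positive if $\ell_j\to0$.

We now show that $\ell_j\to0$ for all arcs between the first and last active clusters. Within $O(\epsilon)$ of any active cluster there are times at which $E\to0$. Otherwise $|q|\le|\partial_sF|/(2E^2)$ would stay bounded there along a subsequence. Then $\theta$ would change by only $O(\epsilon)$, which is $o(\hat\omega)$ because $\hat\omega\ge\epsilon^{\eta_+}/K_0$.

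Choose such times $s'$ and $s''$ for the first and last active clusters, and pass to a subsequence on which $k$, $s'$ and $s''$ converge. The limiting times are zeros of $E$ for the limiting mode. By (C), $E$ vanishes between them. Hence $\int_{s'}^{s''}E_k\to0$, as required.

Each $\Psi_l$ is a sum of these $\ell_j$. Along a further subsequence, $\Psi_l(\delta)/\Psi_l(0)$ therefore converges in $C^1$ on bounded intervals to a convex combination of exponentials $e^{\mu_j\delta}$ with $\mu_j>0$. This limit has a positive derivative, while $\tau\Psi_l(0)\to\infty$.

Taking $\Psi_l(\delta)/\Psi_l(0)$ as the integration variable, the Riemann-Lebesgue lemma shows that each oscillating term of (9) tends weakly to zero. So the left side of (9) tends weakly to $f_0(\lambda_0e^{\mu\delta})$. This function is not identically zero, because $\lambda_0e^{\mu\delta}$ covers $(0,\infty)$.

Finally, $\hat\omega(\delta)\asymp\hat\omega(0)$ for bounded $\delta$. Thus the integral of $p/\hat\omega(0)^2$ over some fixed $\delta$-interval stays bounded below. This contradicts the violation of (11) with $D\to\infty$. ∎

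*Proof of (ii).* Integrate (11) over the regular pairs with $1\le\tau\epsilon\le2$, using the measure $d^dk\,d\epsilon/\epsilon$. By Lemma 2, the right side gives at least $c\,w(1/\tau)$.

By (10), for $|\delta|\le D$ the map $T^S_\delta$ changes both $\epsilon$ and this measure by bounded factors. So the left side gives at most

$$C\int_{1/(C\tau)}^{C/\tau}\frac{d\epsilon}\epsilon\int d^dk\;p_k(\tau)\le C'n(\tau).$$

Hence $n\ge cW$, which completes the proof of the theorem. ∎

Condition (C) cannot simply be dropped from (ii). Take $F=(1-s^2)(1+is)$ on $[-1,1]$, independent of $k$, and let $x_f$ be the total $x$-length. Then $q$ has equal inverse square root singularities at the two ends, and $W\asymp1/\tau$. Lemma 1 gives

$$|B|={\rm const}\times\tau^{-1/2}|\cos(\tau x_f-\pi/4)|+O(1/\tau),$$

so $n/W\to0$ along a sequence of $\tau$. This is interference of the kind found in round-trip quenches [18].

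The case $\kappa=2$ corresponds to the known saturation of the exponent [19]. Suppose that almost all modes have $E>0$ throughout, and that $q\neq0$ at the start of the ramp for a set of modes of positive measure. For fixed $k$, Lemma 1 and an integration by parts give

$$B=\frac{i}{2\tau}\sum_j[q]_j\,e^{2i\tau x_j}+O(\tau^{-2}),$$

where $[q]_j$ is the jump of $q$ at $x_j$. By Fatou's lemma, the mean of $n$ over $[\tau,2\tau]$ is at least $c\tau^{-2}$. The exponent is thus still $\kappa$, although the power of the logarithm is not fixed.

### F. Applications

We write $\epsilon=1/\tau$ throughout.

**Landau-Zener form.** The model of Ref. [5] has $F=s+b(k)+i|\Delta(k)|$, with the crossings inside the ramp. Here $|d\theta/dx|\le|\Delta|^{-2}$, and $\theta$ changes by order one over an $x$-length of order $|\Delta|^2$. So $\omega_k\asymp\min(1,\epsilon/|\Delta|^2)$.

For $|\Delta|\asymp|k|^{z_2}$ and $d<4z_2$, Eq. (4) gives $n\asymp\tau^{-d/(2z_2)}$. For $\Delta=\cos k_1-\cos k_2$ in $d=2$ it gives $\tau^{-1/2}\ln\tau$, so logarithms do occur.

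Outside this form, the spectrum does not determine the exponent. The following models in $d=1$ all have $E\simeq s^2+k^2$ near the gapless point.

| $F$ | order of $\omega_k$ | $\kappa$ |
|---|---|---|
| $(s+ik)^2$ | $\min(1,\epsilon/\lvert k\rvert^3)$ | $1/3$ |
| $(s^2+k^2)(1+is)$ | $\min(\epsilon^{1/3},\epsilon/k^2)$ | $1$ |
| $(s^2+k^2)[1+i(s^3/3+k^2s)]$ | $\epsilon$ | $2$ |

**The $XY$ chain.** Up to a constant factor, $F=h-\cos k+i\gamma\sin k$, with $0\le k\le\pi$. Consider a path through the multicritical point given on each side of $s=0$ by

$$h-1=\pm|s|^\alpha,\qquad|\gamma|=|s|^\beta,\qquad|s|\le s_0<1,$$

with positive rational $\alpha$ and $\beta$. The signs and exponents may differ on the two sides, and one side may be absent. Conditions (A)–(C) hold.

The value of $\omega_k$ is comparable to the larger of its values on the two sides. So $\kappa$ is the smaller of the two corresponding entries in the table below, and $n\asymp\tau^{-\kappa}$ whenever $\kappa<2$.

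| side | $\alpha<2\beta$ | $\alpha\ge2\beta$ |
|---|---|---|
| ferromagnetic, $h<1$ | $\dfrac{\alpha}{4\beta+2}$ | $\dfrac{\beta}{2\beta+1}$ |
| paramagnetic, $h>1$ | $\min\Big(2,\dfrac{4\beta-\alpha}{2\alpha+2}\Big)$ | $\dfrac{\beta}{2\beta+1}$ |

To derive the table, take $s>0$ and put $\beta'=\min(1,\beta)$. Differentiation gives

$$|\partial_s\theta|\le Cks^{\beta-1}(k^2+s^\alpha)/E^2.\tag{12}$$

Modes with $k$ bounded away from zero contribute $O(\epsilon^{2\beta'})$ to $W$, so only small $k$ need be considered.

*Either side, $\alpha\ge2\beta$.* Here $E\asymp k^2+ks^\beta+s^\alpha$. On $s\le k^{1/\beta}$, the angle changes by order one over an $x$-length of order $\Gamma=k^{2+1/\beta}$. On this interval $|\partial_s\theta|\le Cs^{\beta-1}/k$, and beyond it $|d\theta/dx|\le C/\Gamma$.

So $\omega_k\asymp1$ for $\Gamma\le\epsilon$, and $\omega_k\le C(\epsilon/\Gamma)^{\beta'}$ otherwise. Integration gives $W\asymp\epsilon^{\beta/(2\beta+1)}$.

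*Paramagnetic side, $\alpha<2\beta$.* Here $E\asymp k^2+s^\alpha$. On $s\le s_k=k^{2/\alpha}$, the angle changes by an amount of order $\phi_k=k^{2\beta/\alpha-1}$ over an $x$-length of order $\Gamma=k^{2+2/\alpha}$.

Let $k_*$ solve $\Gamma=\epsilon$. Then $\omega_k\ge c\phi_k$ for $k\le k_*$. These modes contribute at least $c\epsilon^{\kappa_0}$, where $\kappa_0=(4\beta-\alpha)/(2\alpha+2)$.

For the upper bound, (12) gives

$$|\partial_s\theta|\le Cs^{\beta-1-\alpha/2},\qquad |d\theta/dx|\le Cks^{\beta-1}/(k^2+s^\alpha)^2.$$

If $\beta>1+2\alpha$, the second expression is bounded and $\kappa=2$. Otherwise we split the ramp at $s_{k_*}$ for $k\le k_*$, and at $s_k$ for $k>k_*$. This gives $\omega_k\le C\phi_{k_*}$ in the first case and $\omega_k\le C\phi_k(\epsilon/\Gamma)^{\beta'}$ in the second.

Note that $\kappa_0<2\beta$ always. Integration therefore gives $W\asymp\epsilon^{\kappa_0}$ if $\kappa_0<2$, and $W=O(\epsilon^2|\ln\epsilon|)$ otherwise.

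*Ferromagnetic side, $\alpha<2\beta$.* Now ${\rm Re}\,F$ vanishes at $s_k=(1-\cos k)^{1/\alpha}$. Outside $[s_k/2,2s_k]$ the preceding upper bounds apply, and they give a smaller contribution.

Inside this interval, ${\rm Im}\,F\asymp k^{1+2\beta/\alpha}$ and $|\partial_s{\rm Re}\,F|\asymp k^{2-2/\alpha}$. By (12), $|d\theta/dx|\le C/\Gamma$, where $\Gamma=k^{(4\beta+2)/\alpha}$. The angle changes by order one over an $x$-length of order $\Gamma$. Thus this interval contributes a term of order $\min(1,\epsilon/\Gamma)$ to $\omega_k$, and $W\asymp\epsilon^{\alpha/(4\beta+2)}$.

For $\alpha=\beta=1$ the table gives the values $1/6$ and $3/4$ of Refs. [4,5,7]. For $\beta=1$ it proves the exponents $\alpha/6$, $1/3$ and $(4-\alpha)/(2\alpha+2)$ of Ref. [8]. It also shows that $\alpha/6$ continues to hold for $\alpha<1$, where the linearization of that paper was stated not to apply.

For the quadratic ramp, $\alpha=\beta=2$, the asymptotic exponent is $1/5$. This agrees with Ref. [8] and rules out the value $2/9$ of Ref. [7]. The table also covers paths that return to the ferromagnetic side, on which each small-$k$ mode passes through two interfering avoided crossings.

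## III. CONCLUSIONS

For real two-band Hamiltonians and piecewise polynomial quenches, the defect density is governed by the static integral (3). When $\kappa<2$ and no mode is gapless at two separated times, $n\asymp\tau^{-\kappa}(\ln\tau)^m$ for all large $\tau$. If a mode can be gapless twice, the same law holds on average over $\tau$. The formula treats strongly and weakly excited modes together, so no separate effective exponents are needed. The proof shows that neither reflectionless passage nor interference can change the exponent.

We have not determined the prefactor, or the logarithm in the saturated case $\kappa=2$. The proof does not cover paths on which the Bloch vector of a given mode leaves a plane, models with more than two coupled bands, or interacting systems.

## References

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[2] W. H. Zurek, U. Dorner and P. Zoller, Phys. Rev. Lett. **95**, 105701 (2005); A. Polkovnikov, Phys. Rev. B **72**, 161201(R) (2005).

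[3] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[4] V. Mukherjee, U. Divakaran, A. Dutta and D. Sen, Phys. Rev. B **76**, 174303 (2007).

[5] U. Divakaran, V. Mukherjee, A. Dutta and D. Sen, J. Stat. Mech. P02007 (2009); arXiv:0807.3606.

[6] S. Mondal, K. Sengupta and D. Sen, Phys. Rev. B **79**, 045128 (2009); arXiv:0808.1175.

[7] S. Deng, G. Ortiz and L. Viola, Phys. Rev. B **80**, 241109(R) (2009); arXiv:0908.4590.

[8] V. Mukherjee and A. Dutta, EPL **92**, 37004 (2010); arXiv:1006.3343.

[9] R. Jafari and A. Akbari, arXiv:2602.19865.

[10] K. Higuchi and T. Watanabe, arXiv:2404.17777.

[11] B. Damski, Phys. Rev. Lett. **95**, 035701 (2005); B. Damski and W. H. Zurek, Phys. Rev. A **73**, 063405 (2006).

[12] M. Tomka, L. Campos Venuti and P. Zanardi, arXiv:1712.04488; B. Ladewig, S. Mathey and S. Diehl, arXiv:2007.13790.

[13] R. Cluckers and D. J. Miller, J. Funct. Anal. **264**, 1599 (2013); arXiv:1209.3439.

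[14] J. P. Davis and P. Pechukas, J. Chem. Phys. **64**, 3129 (1976).

[15] G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000); see also Theorem 1.3 of R. Cluckers and D. J. Miller, Duke Math. J. **156**, 311 (2011), arXiv:0911.4373.

[16] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[17] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[18] H.-C. Kou and P. Li, arXiv:2204.01380.

[19] C. De Grandi and A. Polkovnikov, arXiv:0910.2236.
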